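\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\qex}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the Lifschitz singularity for subordinate Brownian motions with Poissonian potential on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaleta and Pietruska-Pa\l{}uba on the Lifschitz singularity for subordinate Brownian motions in a Poissonian potential on the Sierpi\'nski gasket. It covers profiles of infinite range, the dependence on the Poisson intensity, and the averaged Feynman--Kac functional. The main upper bound is obtained directly from the Markov property and a uniform bound on the transition density, with no eigenvalue estimates.

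\medskip
\noindent
2020 {\it MS Classification}: Primary 60K37, 60H25; Secondary 60J35, 47D08, 28A80.
\end{abstract}

\section{Introduction}

The integrated density of states (IDS) of a random Schr\"odinger operator $H=H_0+V$ counts its energy levels per unit volume. When $V$ is a nonnegative Poissonian potential, a low energy level requires a large region almost free of Poisson points. Such regions are rare, and so the IDS is exponentially small near zero. This effect is known as the Lifschitz singularity.

For the Euclidean Laplacian it was established by Nakao \cite{N} and Pastur \cite{Pa}, building on the Wiener sausage asymptotics of Donsker and Varadhan \cite{DV}. \^Okura \cite{O} treated L\'evy generators. On fractals, the first results concerned Brownian motion and are due to Pietruska-Pa\l{}uba \cite{PP} and Shima \cite{Sh}. For subordinate Brownian motions on the Sierpi\'nski gasket, Kaleta and Pietruska-Pa\l{}uba constructed the IDS in \cite{KP1} and proved the Lifschitz singularity in \cite{KP2}. They allowed profiles of infinite range, whose tail competes with the large jumps of the process.

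The difficult part of that theorem is the upper bound for the short range interaction, and we know of two proofs of it. The one in \cite{KP2} periodizes the potential, passes to a reflected process, compares its Dirichlet form with a stable one, and then applies a version of Sznitman's enlargement of obstacles \cite{Sz}. The recent proof of Balsam, Kaleta, Olszewski and Pietruska-Pa\l{}uba \cite{BKOP2} also works with reflected processes and periodized potentials. It reduces the Poissonian potential to one of alloy type and uses Temple's inequality, following \cite{Si,KP3,BKOP1}. It applies to nested fractals with the good labeling property and includes relativistic processes; its main theorem concerns profiles of bounded support and intensities bounded away from zero.

The proof given here needs none of these tools. The idea is as follows. Suppose that the transition density at time $s$ is at most of order $s^{-d/\gamma}$, and mark the unit cells occupied by the process at times $s,2s,\dots,ns$. Whatever the past, the next position falls in a marked cell with probability at most of order $ns^{-d/\gamma}$. If $n$ is a small multiple of $s^{d/\gamma}$, then each step finds a new cell with probability at least $1/2$, and a new cell contains a Poisson point with a fixed probability. Survival up to time $t=ns$ should therefore cost $e^{-cn}$, and $n$ is of order $t^{d/(d+\gamma)}$, which is the Lifschitz rate. Lemma \ref{lem:key} makes this rigorous. It uses normalized occupation densities in place of marked cells, which handles soft potentials and gives the correct power of the intensity.

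Our Theorems \ref{th:lower}, \ref{th:upper}, \ref{th:ids-lower} and \ref{th:ids-upper} contain Theorems 3.1, 3.2, 4.1--4.3, 5.1, 5.2 and Remark 4.1 of \cite{KP2} (arXiv numbering), with one necessary correction in a degenerate case, explained in Remark \ref{rem:K}. The assumptions on the subordinator are weaker: it need not be complete, and no scaling conditions are imposed. Apart from standard facts on Markov and Poisson processes, we quote two results. One is the heat kernel estimate of Barlow and Perkins \cite{BP}. The other is the existence of the IDS \cite{KP1}, which serves only to define the objects being estimated.

The new ingredient is Lemma \ref{lem:key}; we do not know of an earlier occurrence of it. Cutting a path into time blocks and estimating their overlaps is, however, a familiar device for the range of a random walk (see e.g.\ \cite{AS}), and the corresponding decay rate for the range on graphs with sub-Gaussian heat kernels was found by Gibson \cite{G}. The remaining steps are streamlined forms of known arguments. The lower bound confines the path to a ball and the long range upper bound uses Jensen's inequality, both as in \cite{Pa,KP2}. Lemma \ref{lem:taub} is an elementary substitute for the Tauberian theorem of Fukushima \cite{F}.

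\section{Preliminaries}

Constants denoted by $c,C,D,E$, with or without indices, never depend on the intensity $\nu$, on time, or on the starting point. The values of $c,c'$ may change from line to line. The threshold implicit in ``for large $t$'' may depend on $\nu$, but not on the starting point.

\subsection{The Sierpi\'nski gasket}

Let $\cG_0$ be the gasket with vertices $0$, $e_1=(1,0)$, $e_2=(1/2,\sqrt3/2)$, and put $\cG_M=2^M\cG_0$ and $\cG=\bigcup_{M\ge0}\cG_M$. We write $\varrho$ for the shortest path metric and $B(x,r)$ for its open balls. Then $\cG_M=\{x:\varrho(0,x)\le 2^M\}$. Let $d=\log3/\log2$ and $d_w=\log5/\log2$, and let $m$ be the $d$-dimensional Hausdorff measure, normalized so that $m(\cG_M)=3^M$. There is $c_1\ge1$ with
\begin{equation}\label{eq:vol}
c_1^{-1}r^d\le m(B(x,r))\le c_1r^d,\qquad x\in\cG,\ r>0.
\end{equation}
Summation over dyadic annuli gives, for every $\theta>0$,
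\begin{equation}\label{eq:tail}
\int_{\varrho(x,y)\ge a}\varrho(x,y)^{-d-\theta}\,m(\dd y)\le \frac{2^dc_1}{1-2^{-\theta}}\,a^{-\theta},\qquad x\in\cG,\ a>0.
\end{equation}

\subsection{The process and the potential}

Let $Z$ be the Brownian motion on $\cG$, obtained by folding the diffusion of \cite{BP} on the two-sided gasket. It is a strong Markov process with continuous paths and a symmetric transition density $g$. By \cite[Theorem 1.5]{BP}, $g(u,x,y)$ is bounded above and below by expressions of the form $c\,u^{-d/d_w}\exp\{-c'(\varrho(x,y)^{d_w}/u)^{1/(d_w-1)}\}$. We use only the following consequences, with some $c_2\ge1$:
\begin{align}
g(u,x,y)&\le c_2\min\{u^{-d/d_w},\varrho(x,y)^{-d}\},\label{eq:gup}\\
g(u,x,y)&\ge c_2^{-1}u^{-d/d_w}\quad\text{if }\varrho(x,y)\le 2u^{1/d_w}.\label{eq:glow}
\end{align}

Let $S$ be a subordinator independent of $Z$, with $\ex e^{-\lambda S_t}=e^{-t\phi(\lambda)}$, and let $X_t=Z_{S_t}$. We write $\tau_B$ for the exit time of $X$ from a set $B$. Throughout the paper we assume
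\begin{itemize}
\item[\bf(S1)] $h(t):=c_2\,\ex S_t^{-d/d_w}<\infty$ for every $t>0$.
\end{itemize}
The function $h$ is nonincreasing. By \eqref{eq:gup}, the Markov process $X$ has a symmetric transition density satisfying
\begin{equation}\label{eq:p}
p(t,x,y)=\ex\, g(S_t,x,y)\le h(t).
\end{equation}
The lower and the upper bounds will require, respectively, the following conditions, in which $\beta,\gamma\in(0,d_w]$:
\begin{itemize}
\item[\bf(L)] $\phi(\lambda)\le c\,\lambda^{\beta/d_w}$ for $\lambda\in(0,1]$;
\item[\bf(U)] $\phi(\lambda)\ge c\,\lambda^{\gamma/d_w}$ for $\lambda\in(0,1]$, with $c>0$.
\end{itemize}
Since $\phi$ is increasing, it suffices to check them near zero.

\begin{lem}\label{lem:h}
Under {\bf(U)} there is $c_3$ such that $h(t)\le c_3t^{-d/\gamma}$ for $t\ge1$.
\end{lem}

\begin{proof}
The identity $\Gamma(z)u^{-z}=\int_0^\infty\lambda^{z-1}e^{-\lambda u}\,\dd\lambda$ gives
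\begin{equation}\label{eq:h}
h(t)=\frac{c_2}{\Gamma(d/d_w)}\int_0^\infty\lambda^{d/d_w-1}e^{-t\phi(\lambda)}\,\dd\lambda .
\end{equation}
By {\bf(U)} and a change of variables, the interval $(0,1]$ contributes at most $ct^{-d/\gamma}$. The interval $(1,\infty)$ contributes at most $e^{-(t-1)\phi(1)}h(1)$, and $\phi(1)>0$.
\end{proof}

Let $\mu^\omega$ be a Poisson random measure on $\cG$ with intensity $\nu m$, $\nu>0$, independent of $X$. Its law is denoted by $\mathbb Q$. Given a measurable profile $W:\cG\times\cG\to[0,\infty)$, the potential is
\[
V(x,\omega)=\int_\cG W(x,y)\,\mu^\omega(\dd y).
\]
By the exponential formula for Poisson measures, for a fixed path of $X$,
\[
\qex\, e^{-\int_0^tV(X_u,\omega)\,\dd u}=e^{-\nu J_t},\qquad\text{where}\quad
J_t=\int_\cG\Big(1-e^{-\int_0^tW(X_u,y)\,\dd u}\Big)\,m(\dd y).
\]
The averaged Feynman--Kac functional and its localized version are therefore
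\[
\Psi(t,x)=\ex_x\big[e^{-\nu J_t}\big],\qquad \Psi_r(t,x)=\ex_x\big[e^{-\nu J_t};\,t<\tau_{B(x,r)}\big].
\]

\subsection{The integrated density of states}

The operators
\[
T_t^Mf(x)=\ex_x\Big[e^{-\int_0^tV(X_u,\omega)\,\dd u}f(X_t);\,t<\tau_{\cG_M}\Big]
\]
form a semigroup of self-adjoint Hilbert--Schmidt operators on $L^2(\cG_M,m)$, with kernels $0\le k_M(t,x,y)\le p(t,x,y)$. Write their eigenvalues as $e^{-t\lambda_j^M}$. The measure $l_M=3^{-M}\sum_j\delta_{\lambda_j^M}$ has Laplace transform $L_M(t)=3^{-M}\tr T_t^M$.

To state the existence theorem, give the point $ie_1+je_2$ the label $i-j \bmod 3$. Let $\pi_M:\cG\to\cG_M$ map each gasket triangle of side $2^M$ onto $\cG_M$ affinely, preserving the labels of its vertices. Consider the conditions:
\begin{itemize}
\item[\bf(S2)] $\int_1^\infty\pr[S_t>u]\,u^{-1}\dd u<\infty$ for every $t>0$;
\item[\bf(W1)] each $W(\cdot,y)$ is in the local Kato class of $X$, and there is $w_0\in L^1(\cG,m)$ with $W(x,y)\le w_0(y)$ whenever $\varrho(0,y)\ge2\varrho(0,x)$;
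\item[\bf(W2)] $\sum_{M\ge1}\sup_x\int_{B(x,2^{M/4})^c}W(x,y)\,m(\dd y)<\infty$;
\item[\bf(W3)] $\sum_{y'}W(\pi_M(x),y')\le\sum_{y'}W(\pi_{M+1}(x),y')$ for all large $M$ and all $x,y$, where both sums run over $y'\in\pi_M^{-1}(\pi_M(y))$.
\end{itemize}

\begin{theo}[{\cite[Theorems 3.1 and 3.2]{KP1}}]\label{th:exist}
Under {\bf(S1)}, {\bf(S2)} and {\bf(W1)}--{\bf(W3)}, the limit $L(t)=\lim_{M\to\infty}\qex L_M(t)$ exists and is finite for every $t>0$. It is the Laplace transform of a nonrandom measure $l$ on $[0,\infty)$, which is almost surely the vague limit of $l_M$.
\end{theo}

The measure $l$ is the IDS. In every statement about $L$ or $l$ we assume the hypotheses of Theorem \ref{th:exist}, so that these objects are defined. Conditions {\bf(S2)} and {\bf(W1)}--{\bf(W3)} play no other role, and the statements about $\Psi$ do not need them.

\begin{rem}
The assumptions of \cite{KP2} imply ours. Condition (L1) there is {\bf(L)}, and it implies {\bf(S2)} because $(1-e^{-1})\pr[S_t>u]\le\ex(1-e^{-S_t/u})\le t\phi(1/u)$. Condition (U1) there means $\phi(\lambda)=b\lambda$ with $b>0$, so that {\bf(S1)}, {\bf(L)} and {\bf(U)} hold with $\beta=\gamma=d_w$. Under (U2) or (U3) one has $\phi(\lambda)=b\lambda+\psi(\lambda)$ with $b\ge0$, and the scaling conditions imposed on $\psi$, taken at $r=r_0$, give
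\[
c\lambda^{\alpha_1/d_w}\le\psi(\lambda)\le c'\lambda^{\beta/d_w}\quad(\lambda\le r_0),\qquad
\psi(\lambda)\ge c\lambda^{\alpha_2/d_w}\quad(\lambda\ge r_0),
\]
with $\alpha_1,\alpha_2,\beta\in(0,d_w)$. Hence {\bf(L)} holds, {\bf(U)} holds with $\gamma=\alpha_1$, and {\bf(S1)} follows from \eqref{eq:h}.
\end{rem}

The next lemma lets us estimate $L$ and $\Psi$ at the same time.

\begin{lem}\label{lem:comp}
For all $t,r>0$,
\[
L(t+1)\le h(1)\sup_{x\in\cG}\Psi(t,x)\qquad\text{and}\qquad L(2t)\ge\frac1{3c_1r^d}\inf_{x\in\cG}\Psi_r(t,x)^2 .
\]
\end{lem}

\begin{proof}
We have $\tr T^M_{t+s}=\iint k_M(t,x,y)k_M(s,x,y)\,m(\dd y)\,m(\dd x)$. For $s=1$, \eqref{eq:p} gives $\tr T^M_{t+1}\le h(1)\int_{\cG_M}T_t^M1\,\dd m$. Since $\qex T_t^M1(x)\le\Psi(t,x)$, the first inequality follows.

Now take $s=t$ and $2^{M-1}\ge r$. For $x\in\cG_{M-1}$ the ball $B=B(x,r)$ lies in $\cG_M$. Two applications of the Cauchy--Schwarz inequality give
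\[
m(B)\,\qex\int k_M(t,x,y)^2\,m(\dd y)\ge\big(\qex T_t^M\mathbf 1_B(x)\big)^2\ge\Psi_r(t,x)^2 .
\]
Use \eqref{eq:vol}, integrate over $x\in\cG_{M-1}$, divide by $3^M=3m(\cG_{M-1})$, and let $M\to\infty$.
\end{proof}

\section{Lower bounds}

We begin with a standard estimate for the probability of staying in a ball.

\begin{lem}\label{lem:ball}
There are $q\in(0,1)$ and $c_4>0$ such that for all $x\in\cG$ and $r,t>0$,
\[
\pr_x[\tau_{B(x,r)}>t]\ge q\,e^{-t\phi(c_4r^{-d_w})}.
\]
\end{lem}

\begin{proof}
Put $q=(2c_1c_2)^{-1}$ and fix $R>1$ with $c_1c_2(R-1)^{-d}\le q$. Let $B'=B(x,r/R)$ and $T=(r/R)^{d_w}$, and let $\sigma$ be the exit time of $Z$ from $B(x,r)$. For $y\in B'$, \eqref{eq:vol} and \eqref{eq:glow} give $\pr_y[Z_T\in B']\ge2q$. The point $Z_\sigma$ is at distance at least $(R-1)r/R$ from $B'$. Hence, by the strong Markov property and \eqref{eq:gup},
\[
\pr_y[\sigma\le T,\ Z_T\in B']\le c_2\big((R-1)r/R\big)^{-d}m(B')\le q .
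\]
Thus $\pr_y[\sigma>T,\ Z_T\in B']\ge q$ for every $y\in B'$, and iteration gives $\pr_x[\sigma>u]\ge q^{1+u/T}$ for all $u\ge0$. If $\sigma>S_t$, then $\tau_{B(x,r)}>t$. Therefore
\[
\pr_x[\tau_{B(x,r)}>t]\ge q\,\ex\, q^{S_t/T}=q\,e^{-t\phi(T^{-1}\log(1/q))}.\qedhere
\]
\end{proof}

\begin{theo}\label{th:lower}
Assume {\bf(L)}, and suppose that for some $\theta>0$,
\begin{equation}\label{eq:Wup}
\limsup_{\varrho(x,y)\to\infty}W(x,y)\varrho(x,y)^{d+\theta}<\infty .
\end{equation}
Then there are $C_1,C_2>0$ such that, for every $\nu>0$ and for large $t$,
\begin{equation}\label{eq:lower}
L(t)\ge\exp\Big\{-C_1\nu^{\frac\beta{d+\beta}}t^{\frac d{d+\beta}}-C_2\nu t^{\frac d{d+\theta}}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:lowercases}
\liminf_{t\to\infty}\frac{\log L(t)}{t^{d/(d+\beta\wedge\theta)}}\ge
\begin{cases}
-C_1\nu^{\beta/(d+\beta)}&\text{if }\beta<\theta,\\
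-C_1\nu^{\beta/(d+\beta)}-C_2\nu&\text{if }\beta=\theta,\\
-C_2\nu&\text{if }\beta>\theta.
\end{cases}
\end{equation}
The same bounds hold with $\inf_x\Psi(t,x)$ in place of $L(t)$.
\end{theo}

\begin{proof}
Let $t$ be large, and put $r=(t/\nu)^{1/(d+\beta)}$ and $a=t^{1/(d+\theta)}$, so that $tr^{-\beta}=\nu r^d$ and $ta^{-\theta}=a^d$. Suppose that $t<\tau_{B(x,r)}$. In the definition of $J_t$, bound the integrand by $1$ for $y\in B(x,r+a)$, and by $\int_0^tW(X_u,y)\,\dd u$ for all other $y$. In the latter case $\varrho(X_u,y)\ge a$ for $u\le t$. So \eqref{eq:vol}, \eqref{eq:tail} and \eqref{eq:Wup} give
\[
J_t\le c_1(r+a)^d+c\,ta^{-\theta}\le c'(r^d+a^d).
\]
By {\bf(L)}, $t\phi(c_4r^{-d_w})\le c\,tr^{-\beta}=c\nu r^d$. Lemma \ref{lem:ball} now yields
\[
\Psi(t,x)\ge\Psi_r(t,x)\ge q\exp\{-c\nu r^d-c'\nu a^d\},\qquad x\in\cG,
\]
and Lemma \ref{lem:comp} yields
\[
L(2t)\ge\frac{q^2}{3c_1r^d}\exp\{-2c\nu r^d-2c'\nu a^d\}.
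\]
Both prefactors exceed $e^{-\nu r^d}$ for large $t$. Since $\nu r^d=\nu^{\beta/(d+\beta)}t^{d/(d+\beta)}$ and $a^d=t^{d/(d+\theta)}$, the theorem follows.
\end{proof}

\section{Upper bounds}

\subsection{The long range interaction}

Slow decay of the profile forces $J_t$ to be large for every path.

\begin{prop}\label{prop:long}
Suppose that for some $\theta>0$ and $K\in[0,\infty)$,
\begin{equation}\label{eq:Wlow}
\liminf_{\varrho(x,y)\to\infty}W(x,y)\varrho(x,y)^{d+\theta}\ge K,
\end{equation}
and put $D_2=(1-e^{-K/2})/(2c_1)$. Then $\sup_x\Psi(t,x)\le\exp\{-D_2\nu t^{d/(d+\theta)}\}$ for large $t$.
\end{prop}

\begin{proof}
Jensen's inequality for the concave function $1-e^{-z}$ gives
\[
J_t\ge\frac1t\int_0^t\int_\cG\big(1-e^{-tW(X_u,y)}\big)\,m(\dd y)\,\dd u\ge\inf_{x\in\cG}\int_\cG\big(1-e^{-tW(x,y)}\big)\,m(\dd y).
\]
Choose $R$ such that $W(x,y)\ge\frac K2\varrho(x,y)^{-d-\theta}$ for $\varrho(x,y)\ge R$, and let $a=t^{1/(d+\theta)}$. Then $tW(x,y)\ge K/2$ for $y\in B(x,a)\setminus B(x,R)$. For large $t$ this set has measure at least $a^d/(2c_1)$, so $J_t\ge D_2a^d$.
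\end{proof}

\subsection{The short range interaction}

Here the only assumption on the profile is
\begin{itemize}
\item[\bf(W4)] there are $A,a_0>0$ such that $W(x,y)\ge A$ whenever $\varrho(x,y)\le a_0$.
\end{itemize}

\begin{lem}\label{lem:key}
Assume {\bf(W4)} and $\lim_{s\to\infty}h(s)=0$. For every $\nu>0$ there is $s_0$ such that
\[
\sup_{x\in\cG}\Psi(2ns,x)\le(3/4)^n
\]
for all $s\ge s_0$ and all integers $n\ge1$ with $nh(s)\le\nu/4$.
\end{lem}

\begin{proof}
Partition $\cG$ into Borel cells of equal measure $v$ and of diameter at most $a_0$. Small gasket triangles of a fixed size will do, once each common vertex is assigned to one of them. Let $w(x,y)=1/v$ if $x$ and $y$ lie in the same cell, and $w(x,y)=0$ otherwise. Then
\begin{equation}\label{eq:w}
W\ge Avw,\qquad\int w(x,y)\,m(\dd y)=1,\qquad\int w(x,y)w(x',y)\,m(\dd y)=w(x,x'),
\end{equation}
and, by \eqref{eq:p},
\begin{equation}\label{eq:wh}
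\ex_x\,w(X_u,y)\le\bar h(u):=\min\{1/v,h(u)\},\qquad x,y\in\cG,\ u>0.
\end{equation}
The function $\bar h$ is bounded and tends to zero, so we can choose $s_0$ such that
\begin{equation}\label{eq:s0}
\frac1{\nu s}\le Av\qquad\text{and}\qquad\frac2{\nu s}\int_0^s\bar h(u)\,\dd u\le\frac14\qquad\text{for }s\ge s_0 .
\end{equation}

\smallskip
\noindent\textsc{Step 1. Decomposition into blocks.}
Divide $[0,2ns]$ into $n$ blocks of length $2s$, and let $I_k=[(2k-1)s,2ks]$ be the second half of the $k$-th block. Define
\[
f_k(y)=\frac1{\nu s}\int_{I_k}w(X_u,y)\,\dd u,\qquad F_k=f_1+\dots+f_k,\qquad Y_k=\nu\int\big(e^{-F_{k-1}}-e^{-F_k}\big)\,\dd m,
\]
with $F_0=0$. By \eqref{eq:w} and \eqref{eq:s0} we have $F_n(y)\le\int_0^{2ns}W(X_u,y)\,\dd u$, and hence
\begin{equation}\label{eq:sum}
\nu J_{2ns}\ge\nu\int(1-e^{-F_n})\,\dd m=Y_1+\dots+Y_n .
\end{equation}
Moreover, $\nu\int f_k\,\dd m=1$ and
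\[
f_k(1-F_k)\le f_ke^{-F_k}\le e^{-F_{k-1}}-e^{-F_k}\le f_k .
\]
It follows that
\begin{equation}\label{eq:Y}
0\le Y_k\le1\qquad\text{and}\qquad Y_k\ge1-\nu\int f_kF_{k-1}\,\dd m-\nu\int f_k^2\,\dd m .
\end{equation}

\smallskip
\noindent\textsc{Step 2. The two overlaps are small.}
Let $\ex^k$ denote the conditional expectation under $\pr_x$ given the path up to time $(2k-2)s$. That part of the path determines $F_{k-1}$ and $Y_1,\dots,Y_{k-1}$. Every $u\in I_k$ comes at least $s$ units of time later, so the Markov property and \eqref{eq:wh} give $\ex^kf_k(y)\le h(s)/\nu$ for all $y$. Therefore
\[
\ex^k\Big[\nu\int f_kF_{k-1}\,\dd m\Big]\le h(s)\int F_{k-1}\,\dd m=\frac{(k-1)h(s)}\nu\le\frac14 .
\]
For the other term we use the last identity in \eqref{eq:w}, then the Markov property at time $u$ together with \eqref{eq:wh}, and finally \eqref{eq:s0}:
\[
\ex^k\Big[\nu\int f_k^2\,\dd m\Big]=\frac2{\nu s^2}\iint_{u,u'\in I_k,\ u<u'}\ex^k\,w(X_u,X_{u'})\,\dd u'\,\dd u\le\frac2{\nu s}\int_0^s\bar h(u)\,\dd u\le\frac14 .
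\]

\smallskip
\noindent\textsc{Step 3. Conclusion.}
By \eqref{eq:Y} and Step 2, $\ex^kY_k\ge1/2$. Since $e^{-z}\le1-z/2$ on $[0,1]$, we get $\ex^ke^{-Y_k}\le3/4$. Conditioning successively for $k=n,\dots,1$ gives $\ex_xe^{-(Y_1+\dots+Y_n)}\le(3/4)^n$, and \eqref{eq:sum} finishes the proof.
\end{proof}

\begin{prop}\label{prop:short}
Assume {\bf(U)} and {\bf(W4)}. There is $D_1>0$, independent of $W$, such that for every $\nu>0$ and for large $t$,
\[
\sup_{x\in\cG}\Psi(t,x)\le\exp\Big\{-D_1\nu^{\frac\gamma{d+\gamma}}t^{\frac d{d+\gamma}}\Big\}.
\]
\end{prop}

\begin{proof}
Define $\varepsilon>0$ by $c_32^{d/\gamma}\varepsilon^{1+d/\gamma}=1/4$, and put
\[
n=\Big\lfloor\varepsilon\,\nu^{\frac\gamma{d+\gamma}}t^{\frac d{d+\gamma}}\Big\rfloor,\qquad s=\frac t{2n}.
\]
Both $n$ and $s$ tend to infinity with $t$. By Lemma \ref{lem:h}, for large $t$,
\[
nh(s)\le c_32^{d/\gamma}n^{1+d/\gamma}t^{-d/\gamma}\le\nu/4 .
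\]
Lemma \ref{lem:key} gives $\Psi(t,x)\le(3/4)^n$. Since $\log(4/3)>1/4$, we may take $D_1=\varepsilon/4$.
\end{proof}

\subsection{General potentials}

\begin{theo}\label{th:upper}
Assume {\bf(U)}, {\bf(W4)} and \eqref{eq:Wlow}. There are constants $E_1>0$ and $E_1'\ge0$, with $E_1'>0$ whenever $K>0$, such that for every $\nu>0$ and for large $t$,
\begin{equation}\label{eq:upper}
L(t)\le\exp\Big\{-E_1\nu^{\frac\gamma{d+\gamma}}t^{\frac d{d+\gamma}}-E_1'\nu t^{\frac d{d+\theta}}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:uppercases}
\limsup_{t\to\infty}\frac{\log L(t)}{t^{d/(d+\gamma\wedge\theta)}}\le
\begin{cases}
-E_1\nu^{\gamma/(d+\gamma)}&\text{if }\gamma<\theta,\\
-E_1\nu^{\gamma/(d+\gamma)}-E_1'\nu&\text{if }\gamma=\theta,\\
-E_1'\nu&\text{if }\gamma>\theta.
\end{cases}
\end{equation}
The same bounds hold with $\sup_x\Psi(t,x)$ in place of $L(t)$.
\end{theo}

\begin{proof}
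The geometric mean of the bounds in Propositions \ref{prop:long} and \ref{prop:short} gives \eqref{eq:upper} for $\sup_x\Psi(t,x)$, with constants $D_1/2$ and $D_2/2$. By Lemma \ref{lem:comp}, $L(t)\le h(1)\sup_x\Psi(t-1,x)$. So both assertions hold with $E_1=D_1/3$ and $E_1'=D_2/3$.
\end{proof}

\begin{rem}\label{rem:K}
For $K=0$ condition \eqref{eq:Wlow} is void, and \eqref{eq:upper} is the short range bound of \cite[Theorems 4.1 and 4.2]{KP2}. Theorem 4.3 of \cite{KP2} is stated with $E_1'>0$ for all $K\ge0$, but the constant obtained in its proof also vanishes at $K=0$. This cannot be avoided. Take $\phi(\lambda)=\lambda$ and $W(x,y)=\mathbf 1\{\varrho(x,y)\le1\}$, an admissible profile by \cite[Example 4.2]{KP1}. Then $K=0$ for every $\theta$. Theorem \ref{th:lower}, applied with a decay exponent larger than $d_w$, gives
\[
\liminf_{t\to\infty}t^{-d/(d+d_w)}\log L(t)\ge-C_1\nu^{d_w/(d+d_w)}.
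\]
If $E_1'$ were positive, this would contradict the third case of \eqref{eq:uppercases}, and also the second one for large $\nu$. The same correction applies to \cite[Theorem 5.2]{KP2}.
\end{rem}

\section{The Lifschitz tail}

It remains to pass from $L$ to $l$.

\begin{lem}\label{lem:taub}
Let $\kappa,\Lambda>0$.
\begin{itemize}
\item[(a)] If $\liminf\limits_{t\to\infty}t^{-\frac d{d+\kappa}}\log L(t)\ge-\Lambda$, then $\liminf\limits_{\lambda\to0^+}\lambda^{d/\kappa}\log l([0,\lambda])\ge-(2\Lambda)^{1+d/\kappa}$.
\item[(b)] If $\limsup\limits_{t\to\infty}t^{-\frac d{d+\kappa}}\log L(t)\le-\Lambda$, then $\limsup\limits_{\lambda\to0^+}\lambda^{d/\kappa}\log l([0,\lambda])\le-(\Lambda/2)^{1+d/\kappa}$.
\end{itemize}
\end{lem}

\begin{proof}
Splitting the Laplace integral at $\lambda$, we get for $t\ge1$
\begin{equation}\label{eq:split}
e^{-t\lambda}\,l([0,\lambda])\le L(t)\le l([0,\lambda])+e^{-(t-1)\lambda}L(1).
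\end{equation}
For a fixed $\xi>0$ take $t=(\xi/\lambda)^{1+d/\kappa}$. Then
\[
t\lambda=\xi\,t^{d/(d+\kappa)}=\xi^{1+d/\kappa}\lambda^{-d/\kappa}\to\infty\qquad\text{as }\lambda\to0^+.
\]
In (a), choose $\xi=2\Lambda$. Then $L(t)\ge e^{-(1/2+o(1))t\lambda}$, while the last term in \eqref{eq:split} is $O(e^{-t\lambda})$. Hence $l([0,\lambda])\ge e^{-t\lambda}$ for small $\lambda$. In (b), choose $\xi=\Lambda/2$. Then $L(t)\le e^{-(2-o(1))t\lambda}$, and \eqref{eq:split} gives $l([0,\lambda])\le e^{-(1-o(1))t\lambda}$.
\end{proof}

\begin{theo}\label{th:ids-lower}
Under the assumptions of Theorem \ref{th:lower} there are $\widetilde C_1,\widetilde C_2>0$ such that, for every $\nu>0$,
\[
\liminf_{\lambda\to0^+}\lambda^{d/(\beta\wedge\theta)}\log l([0,\lambda])\ge
\begin{cases}
-\widetilde C_1\nu&\text{if }\beta<\theta,\\
-\widetilde C_1\nu-\widetilde C_2\nu^{1+d/\beta}&\text{if }\beta=\theta,\\
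-\widetilde C_2\nu^{1+d/\theta}&\text{if }\beta>\theta.
\end{cases}
\]
\end{theo}

\begin{theo}\label{th:ids-upper}
Under the assumptions of Theorem \ref{th:upper} there are $\widetilde D_1>0$ and $\widetilde D_2\ge0$, with $\widetilde D_2>0$ whenever $K>0$, such that for every $\nu>0$,
\[
\limsup_{\lambda\to0^+}\lambda^{d/(\gamma\wedge\theta)}\log l([0,\lambda])\le
\begin{cases}
-\widetilde D_1\nu&\text{if }\gamma<\theta,\\
-\widetilde D_1\nu-\widetilde D_2\nu^{1+d/\gamma}&\text{if }\gamma=\theta,\\
-\widetilde D_2\nu^{1+d/\theta}&\text{if }\gamma>\theta.
\end{cases}
\]
\end{theo}

\begin{proof}[Proof of Theorems \ref{th:ids-lower} and \ref{th:ids-upper}]
Apply Lemma \ref{lem:taub}(a) to \eqref{eq:lowercases} with $\kappa=\beta\wedge\theta$, and Lemma \ref{lem:taub}(b) to \eqref{eq:uppercases} with $\kappa=\gamma\wedge\theta$. Note that $(\nu^{\kappa/(d+\kappa)})^{1+d/\kappa}=\nu$. In the middle cases use $y^p+z^p\le(y+z)^p\le2^p(y^p+z^p)$ with $p=1+d/\kappa$. If $K=0$ and $\gamma>\theta$, the claim with $\widetilde D_2=0$ follows from $l([0,1])<\infty$.
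\end{proof}

\section{Examples}

We close with two subordinators that do not satisfy (U1)--(U3) of \cite{KP2}. Both satisfy {\bf(S1)}, by \eqref{eq:h}. In both cases $\phi'(0+)$ is finite and positive, so {\bf(L)} and {\bf(U)} hold with $\beta=\gamma=d_w$.

\begin{exam}
Let $\phi(\lambda)=(\lambda+\vartheta^{d_w/\alpha})^{\alpha/d_w}-\vartheta$, with $\alpha\in(0,d_w)$ and $\vartheta>0$. The upper bound for this relativistic process was conjectured in \cite{KP2}, and was proved in \cite{BKOP2} for profiles of bounded support and $\nu\ge\nu_0>0$. Theorems \ref{th:ids-lower} and \ref{th:ids-upper} give constants valid for all $\nu>0$ and allow infinite range. If an admissible profile satisfies {\bf(W4)} and is comparable to $\varrho(x,y)^{-d-\theta}$ at large distances, then $-\log l([0,\lambda])$ is of order $\lambda^{-d/(d_w\wedge\theta)}$ as $\lambda\to0^+$.
\end{exam}

\begin{exam}
Let $\phi(\lambda)=\lambda+1-e^{-\lambda}$, so that $S$ is a Poisson process with drift. Its L\'evy measure is a point mass, so $S$ is not a complete subordinator. The conclusions of the previous example hold unchanged.
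\end{exam}

\end{document}
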